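\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quadrature and orthogonal polynomials on Cantor sets]{Quadrature and orthogonal polynomials on the weakly equilibrium Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpan and Goncharov showed that the Chebyshev polynomial of degree $2^s$ of a non-polar weakly equilibrium Cantor set $K(\gamma)$ is also the monic orthogonal polynomial for its equilibrium measure. A short proof of this theorem is given. Orthogonality and the Chebyshev property are obtained from one quadrature formula, taken at two values of a parameter. The recursion for the Jacobi parameters is recovered as a consequence.
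\end{abstract}

\maketitle

\section{Introduction}

Orthogonal polynomials on a Cantor set can rarely be written down. The classical exception is the equilibrium measure of a polynomial Julia set, where, by Barnsley, Geronimo and Harrington \cite{BGH} (see also \cite{BM}), the iterates of the polynomial are orthogonal after a constant is added. For the Chebyshev polynomials of these sets see \cite{KB}. Another exception is the family $K(\gamma)$ of Goncharov \cite{G}, where the quadratic map changes from step to step. Its Chebyshev polynomials of degree $2^s$ were found in \cite{G}, and Alpan and Goncharov \cite[Theorem 2.8]{AG} proved that they are the orthogonal polynomials for the equilibrium measure.

The proof in \cite{AG} starts from the Chebyshev property and from the theorem on the limit distribution of zeros of Chebyshev polynomials. The zeros are split into groups, level by level, and products of the generating polynomials are averaged over the groups. The later proof for generalized Julia sets \cite[Theorem 3.3]{AG2} does the averaging by Newton's identities, but it still needs the grouping and an equidistribution theorem. One can also use the general theory of polynomial preimages (\cite{GVA,PS}, see also \cite[Section 3]{AZ}). There one lifts a measure along the inverse branches of a polynomial, identifies the lift with the equilibrium measure, and proves composition theorems for the orthogonal and for the Chebyshev polynomials.

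Here we give a proof without these steps. Let $T$ be the polynomial in question and $N$ its degree. The expansion of the Green function at infinity shows that, for every real $t$, the integral of a polynomial of degree less than $2N$ is its mean over the roots of $T^2=t$. The choice $t=0$ gives orthogonality, and the choice $t=\max_{K(\gamma)}T^2$ gives the Chebyshev property.

The tools are not new. Finding equal-weight quadratures by expanding a logarithmic potential goes back to Chebyshev (see \cite{Ga}), and Gaussian formulas with equal weights are studied in \cite{P}. The transformation rule for the Green function is standard \cite[proof of Theorem 5.2.5]{R}, and its analogue for the Stieltjes transform is used in \cite{BM,GVA}. The statement closest to our Lemma \ref{quad} is \cite[Theorem 4.1]{AG2}, where the same formula for moments is derived from equidistribution for a class of generalized Julia sets. The saving comes from proving this formula first, directly, and applying it to $T^2-t$ rather than to $T$.

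Section 2 contains the whole proof, which uses no result of \cite{AG} or \cite{G}. Section 3 is a supplement, in which we deduce the recursion of \cite{AG} for the Jacobi parameters.

Our reference for potential theory is \cite{R}. We write $Cap(E)$ for the logarithmic capacity of a compact set $E$, $\mu_E$ for its equilibrium measure, and $\mathbb{N}_0=\{0,1,2,\ldots\}$. Preimages are taken in $\mathbb{C}$, and roots are counted with multiplicity.

\section{Orthogonal polynomials}

We recall the construction from \cite{G}. Fix $\gamma=(\gamma_s)_{s=1}^\infty$ with $0<\gamma_s<1/4$. Starting from $r_0=1$ and $P_1(x)=x-1$, put
\begin{equation}\label{rec}
r_{s+1}=\gamma_{s+1}r_s^2,\qquad P_{2^{s+1}}=P_{2^s}\,(P_{2^s}+r_s),\qquad s\in\mathbb{N}_0.
\end{equation}
Then $K(\gamma)=\bigcap_{s=0}^\infty E_s$, where
$$
E_s=\{x\in\mathbb{R}:\ P_{2^{s+1}}(x)\le 0\}=\{x\in\mathbb{R}:\ P_{2^s}(x)\in[-r_s,0]\}.
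$$
The polynomial $T_s:=P_{2^s}+r_s/2$ is monic of degree $2^s$ and satisfies
\begin{equation}\label{square}
T_s^2=P_{2^{s+1}}+r_s^2/4.
\end{equation}

As in \cite{AG}, the only further assumption is $Cap(K(\gamma))>0$, so that $\mu:=\mu_{K(\gamma)}$ is defined. Let $Q_n$ be the monic orthogonal polynomial of degree $n$ for $\mu$ and $\|\cdot\|$ the norm of $L^2(\mu)$. The Chebyshev polynomial of degree $n$ is the monic polynomial of this degree with the least uniform norm on $K(\gamma)$. As for any infinite compact subset of $\mathbb{R}$, it is unique and real.

We use the textbook description of the Green function.

\begin{theorem}[\cite{R}, Sections 4.4 and 5.2]\label{green}
Let $E\subset\mathbb{R}$ be a non-polar compact set. Then
\begin{equation}\label{pot}
g_E(z)=\int\log|z-x|\,d\mu_E(x)-\log Cap(E)
\end{equation}
is the only harmonic function on $\mathbb{C}\setminus E$ that is bounded on bounded sets, equals $\log|z|+O(1)$ at infinity, and tends to $0$ at all points of $E$ outside a polar set.
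\end{theorem}

Recall also that the preimage of a polar set under a nonconstant polynomial $S$ is polar: if a subharmonic function $u\not\equiv-\infty$ equals $-\infty$ on the set, then $u\circ S$ does so on the preimage.

\begin{lemma}\label{quad}
Let $K\subset\mathbb{R}$ be a non-polar compact set and $S$ a real monic polynomial of degree $n\ge1$ with zeros $z_1,\ldots,z_n$. If $S^{-1}(S(K))=K$, then
$$
\int f\,d\mu_K=\frac1n\sum_{k=1}^n f(z_k)
$$
for every polynomial $f$ of degree less than $n$.
\end{lemma}

\begin{proof}
The compact set $L=S(K)\subset\mathbb{R}$ is non-polar, since its preimage $K$ is. The function $\frac1n\,g_L\circ S$ inherits from $g_L$ each of the properties that characterize $g_K$ in Theorem \ref{green}, so it equals $g_K$. By \eqref{pot}, $g_L(w)=\log|w|-\log Cap(L)+O(1/|w|)$ at infinity. Substituting $w=S(y)$ with real $y\to+\infty$, we get
$$
\int\log|y-x|\,d\mu_K(x)-\frac1n\sum_{k=1}^n\log|y-z_k|=\mathrm{const}+O(y^{-n}).
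$$
Expand the logarithms. The power sums of the $z_k$ are real, so for large $y$ the left side is
$$
\sum_{j=1}^\infty\frac{1}{j\,y^{j}}\left(\frac1n\sum_{k=1}^n z_k^j-\int x^j\,d\mu_K(x)\right).
$$
Hence the brackets with $1\le j<n$ vanish. This is the assertion for $f=x^j$, and the case $f=1$ is trivial.
\end{proof}

\begin{lemma}\label{fibre}
Let $s\in\mathbb{N}_0$, $x\in K(\gamma)$ and $z\in\mathbb{C}$. If $T_s(z)^2=T_s(x)^2$, then $z\in K(\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{square} and \eqref{rec}, $P_{2^m}(z)=P_{2^m}(x)$ for all $m>s$. So, for these $m$,
\begin{equation}\label{in}
P_{2^m}(z)\in[-r_m,0].
\end{equation}
This condition passes from $m+1$ to $m$. Indeed, since $r_{m+1}\le r_m^2/4$, identity \eqref{square} gives $T_m(z)^2\in[0,r_m^2/4]$, that is, $T_m(z)\in[-r_m/2,r_m/2]$. Thus \eqref{in} holds for all $m\in\mathbb{N}_0$. The case $m=0$ shows that $z$ is real, so $z$ lies in every $E_m$.
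\end{proof}

\begin{theorem}[\cite{AG}, Theorem 2.8]\label{main}
For every $s\in\mathbb{N}_0$, the polynomial $T_s=P_{2^s}+r_s/2$ is both the monic orthogonal polynomial $Q_{2^s}$ for $\mu_{K(\gamma)}$ and the Chebyshev polynomial of degree $2^s$ for $K(\gamma)$.
\end{theorem}

\begin{proof}
Write $T=T_s$ and $N=2^s$, and let $q$ be a real polynomial of degree less than $N$. By Lemma \ref{fibre}, we may apply Lemma \ref{quad} on $K(\gamma)$ with $S=T^2-t$ and $f=Tq$:
\begin{equation}\label{key}
\int Tq\,d\mu=\frac1{2N}\sum_{T(z)^2=t}T(z)\,q(z)\qquad\text{for every } t\in\mathbb{R}.
\end{equation}

Take $t=0$. Every term of the sum is zero, so $\int Tq\,d\mu=0$. Therefore $T=Q_N$.

Now take $t=\max_{K(\gamma)}T^2$. The roots of $T^2=t$ lie in $K(\gamma)$, by Lemma \ref{fibre}, and the sum of $Tq$ over them is zero, by \eqref{key}. Hence
$$
\max_{K(\gamma)}\,(T+q)^2\ \ge\ \frac1{2N}\sum_{T(z)^2=t}\bigl(T(z)+q(z)\bigr)^2
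\ =\ t+\frac1{2N}\sum_{T(z)^2=t}q(z)^2\ \ge\ \max_{K(\gamma)}T^2 .
$$
Therefore $T$ is the Chebyshev polynomial.
\end{proof}

By \eqref{square}, $T_s^2=T_{s+1}+(1-2\gamma_{s+1})\,r_s^2/4$. Integrating this identity, we recover the norms found in \cite{AG}.

\begin{corollary}\label{norm}
For $s\in\mathbb{N}_0$ we have $\|T_s\|^2=(1-2\gamma_{s+1})\,r_s^2/4$ and $T_s^2=T_{s+1}+\|T_s\|^2$.
\end{corollary}

\begin{remark}
Only the inequalities $0<\gamma_s\le1/4$ and non-polarity were used. So the proof also covers the limit cases in which $K(\gamma)$ is $[0,1]$ or a finite union of intervals.
\end{remark}

\section{Jacobi parameters}

Let $a_n=\|Q_n\|/\|Q_{n-1}\|$, $n\ge1$, be the off-diagonal Jacobi parameters of $\mu$. In \cite{AG} they are found after a case analysis of integrals of products of the $T_j$ and their squares. We show that products without squares are enough. The argument passes through the composition rule familiar from \cite{BGH,GVA}.

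\begin{lemma}\label{comp}
For all $s,m\in\mathbb{N}_0$ we have $Q_{m2^s}=R_m(T_s)$, where $R_m$ is the monic orthogonal polynomial of degree $m$ for the image $\sigma_s$ of $\mu$ under $T_s$. All odd moments of $\sigma_s$ vanish, so $R_m$ has the parity of $m$.
\end{lemma}

\begin{proof}
For a finite set $J\subset\mathbb{N}_0$, let $B_J=\prod_{j\in J}T_j$. These are the $B$-polynomials of \cite{AG}, and there is exactly one of each degree. If $J\neq\emptyset$, then $\int B_J\,d\mu=0$ by Theorem \ref{main}, since the highest factor has larger degree than the product of the others. The $B_J$ with $J\subset[0,s)$ span the polynomials of degree less than $2^s$, and those with $J\subset[s,\infty)$ span the polynomials in $T_s$. By bilinearity,
\begin{equation}\label{prod}
\int f\cdot h(T_s)\,d\mu=\int f\,d\mu\int h\,d\sigma_s
\end{equation}
for all polynomials $f,h$ with $\deg f<2^s$.

Thus $R_m(T_s)$ is orthogonal to $x^iT_s^j$ for $0\le i<2^s$ and $0\le j<m$. These products span the polynomials of degree less than $m2^s$, so $R_m(T_s)=Q_{m2^s}$. By Corollary \ref{norm}, an odd power of $T_s$ has the form $T_s\cdot h(T_{s+1})$. Its integral vanishes, by \eqref{prod} with $s+1$ in place of $s$.
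\end{proof}

\begin{theorem}[\cite{AG}, Lemma 4.2 and Theorem 4.3]
Let $N=2^s$ with $s\in\mathbb{N}_0$. Put $\beta_0=0$ and $\beta_m=a_{(m-1)N+1}^2\cdots a_{mN}^2$ for $m\ge1$. Then
\begin{equation}\label{jac}
\beta_{2k}+\beta_{2k+1}=(1-2\gamma_{s+1})\,r_s^2/4,\qquad k\in\mathbb{N}_0.
\end{equation}
These relations, taken for all $s$, determine $(a_n)_{n=1}^\infty$ recursively.
\end{theorem}

\begin{proof}
For $m\ge1$ we have $\beta_m=\|Q_{mN}\|^2/\|Q_{(m-1)N}\|^2$. By Lemma \ref{comp}, the three-term recurrence for $\sigma_s$ reads
$$
T_s\,Q_{mN}=Q_{(m+1)N}+\beta_m\,Q_{(m-1)N},
$$
where $Q_{-N}:=0$. Taking squared norms gives
$$
\int T_s^2\,Q_{mN}^2\,d\mu=(\beta_m+\beta_{m+1})\,\|Q_{mN}\|^2 .
$$
Let $m=2k$. By Lemma \ref{comp} for $s+1$, the product $T_{s+1}Q_{mN}^2$ is an odd polynomial in $T_{s+1}$ and has zero integral. By Corollary \ref{norm}, the left side above is then $\|T_s\|^2\,\|Q_{mN}\|^2$, and \eqref{jac} follows.

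Finally, each $n\ge1$ has the form $(2k+1)2^s$. The corresponding relation \eqref{jac} expresses the positive number $a_n$ through $\gamma$ and $a_1,\ldots,a_{n-1}$.
\end{proof}

\begin{remark}
The Widom factors $\|Q_n\|/Cap(K(\gamma))^n$ are bounded from below in \cite{AG} under the condition $\gamma_s\le1/6$. We do not return to this estimate, since Alpan \cite{A} has since proved the lower bound $1$ for the equilibrium measure of every non-polar compact subset of $\mathbb{R}$.
\end{remark}

\end{document}
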